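\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}
\newcommand{\rel}[1]{\mathrel{\overset{#1}{\rule[2.5pt]{16pt}{0.4pt}}}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

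\title{A short proof of the cellular paving of convolution fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E67, 20G25, 14M15}
\keywords{Affine flag varieties, convolution morphisms, Deodhar decomposition}

\begin{document}

\begin{abstract}
This article gives a short proof of Haines's theorem that, for a split group over any field, the fibers of the convolution morphisms of a partial affine flag variety are paved by products of affine lines and punctured affine lines. One identity in $\SL_2$ cuts each Schubert cell into such products and at the same time lifts each product to the loop group. The lifts then trivialize the first projection of the fiber. The argument treats all parahoric levels at once. It works unchanged over $\bbZ$, and it also paves the parabolic Mirkovi\'c--Vilonen intersections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

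\section{Introduction and main results}

Fix a field $k$, a split connected reductive $k$-group $G$, and a standard parahoric subgroup $\calP$ of the loop group $LG$. An element $w$ of the Iwahori--Weyl group $W$ determines a $\calP$-orbit $Y(w)$ in $\Fl=LG/\calP$, whose closure is the Schubert variety $X(w)$. A tuple $w_\bullet\in W^r$ determines two convolution morphisms
\begin{align*}
p_{w_\bullet}\colon Y(w_1)\tw\cdots\tw Y(w_r)&\longrightarrow X(w_*),\\
m_{w_\bullet}\colon X(w_1)\tw\cdots\tw X(w_r)&\longrightarrow X(w_*),
\end{align*}
recalled in Section~\ref{sec:conv}. For $\calP=L^+G$ they underlie the tensor product in the geometric Satake equivalence. Over a finite field, the numbers of points in the fibers of $p_{w_\bullet}$ are the structure constants of the parahoric Hecke algebra.

A \emph{paving} of a scheme $X$ is a finite chain of closed subsets $\emptyset=X_0\subset X_1\subset\cdots\subset X_l=X$. Its \emph{pieces} are the differences $X_i-X_{i-1}$ with their reduced structure, so $X$ and $X_{\mathrm{red}}$ have the same pavings. The paving is \emph{cellular} if each piece is isomorphic to some $\bbA^i\times\Gm^j$, where $\Gm=\bbA^1-\bbA^0$. Our purpose is to give a simpler proof of the main theorem of Haines \cite[Theorem~1.1]{Hai25}.

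\begin{thm}\label{thmA}
For all $k$, $G$, $\calP$ and $w_\bullet$, each fiber of $p_{w_\bullet}$ has a cellular paving.
\end{thm}

The same proof gives the other results stated in the introduction of \cite{Hai25}.

\begin{cor}\label{corB}
Each fiber of $m_{w_\bullet}$ has a cellular paving.
\end{cor}

\begin{thm}\label{thmC}
If $\calP$ is the Iwahori subgroup and the $w_i$ are simple reflections, then each fiber of $m_{w_\bullet}$ has a paving by affine spaces.
\end{thm}

\begin{thm}\label{thmD}
The three statements above remain true with $\bbZ$ in place of $k$. Moreover, let $P=MN$ be a standard parabolic subgroup and let $\lambda,\mu$ be cocharacters of the maximal torus. Then the intersection $L^+M\,LN\,x_\lambda\cap L^+G\,x_\mu$ in the affine Grassmannian has a cellular paving over $\bbZ$.
\end{thm}

Theorem~\ref{thmC} is contained in \cite[Theorem~2.5.2]{dCHL18}. For a Borel subgroup, the last assertion of Theorem~\ref{thmD} is due to Cass, van den Hove and Scholbach \cite[Theorem~1.2]{CvdHS22}, building on \cite{GL05}.

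The proof of Theorem~\ref{thmA} in \cite{Hai25} begins by trivializing convolution morphisms over Iwahori orbits. This uses a factorization of the pro-unipotent Iwahori subgroup, which rests on the negative parahoric loop groups of \cite{dCHL18}. A seven-case analysis then settles tuples of simple reflections at Iwahori level, and hence arbitrary tuples at that level. Finally, a comparison of intersections of orbits in two flag varieties and a second induction on $r$ give the case of general $\calP$. The recent refinement \cite[Theorem~4.29]{CvdHS26} follows the same proof.

Here we stay in $\Fl$ throughout. Let $J\subset LG$ be any subgroup containing one of each pair of opposite affine root groups. We show that every Schubert cell is paved by schemes $S\cong\bbA^i\times\Gm^j$ of the form
\[
S=\{\,g(z)\cdot z_S \mid z\in S\,\},\qquad z=g(z)\cdot z_S,
\]
where $z_S$ is a fixed point of the torus and $g\colon S\to J$ is a \emph{morphism}. This is Proposition~\ref{prop:key}, an induction with two cases. If $J$ fixes the point whose fiber we want, then $g$ trivializes the first projection of that fiber over $S$, and the theorem follows by induction on $r$. Since $g$ is built together with $S$, we need no separate triviality theorem, no negative loop group and no reduction to Iwahori level. The inputs are the BN-pair relations, the basic properties of orbits, and Zariski's main theorem.

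The ingredients have a history. The two cases in Proposition~\ref{prop:key} are those of Deodhar's decomposition \cite{Deo85}; see also Curtis \cite{Cur88}. For the finite flag variety and $J$ the opposite unipotent group, lifts like our $g$ were written down by Marsh and Rietsch \cite[Proposition~5.2]{MR04}. On points of affine flag varieties, the same $\SL_2$ identity drives the folding algorithm of Parkinson, Ram and Schwer \cite{PRS09}. The chimneys of Mili\'cevi\'c, Schwer and Thomas \cite{MST22} treat Iwahori orbits and semi-infinite orbits together. The idea of inducting on $r$ by trivializing a projection of the fiber comes from \cite{Hai25}. The contribution of this article is the observation that pavings with lifts can be built directly at any parahoric level, and that they make the remaining steps of \cite{Hai25} unnecessary.

\subsection*{Leitfaden}
Sections~\ref{sec:not} and~\ref{sec:conv} collect definitions and the standard facts we use. Theorem~\ref{thmA} and Corollary~\ref{corB} are proved in three steps, in Sections~\ref{sec:cell}, \ref{sec:key} and~\ref{sec:proof}. Section~\ref{sec:dem} deduces Theorem~\ref{thmC}, and Section~\ref{sec:Z} deduces Theorem~\ref{thmD}.

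\section{Notation}\label{sec:not}

Choose a split maximal torus and a Borel subgroup $T\subset B\subset G$. For a $k$-algebra $R$, put $LG(R)=G(R(\!(t)\!))$ and $L^+G(R)=G(R[\![t]\!])$. The Iwahori subgroup $\calB\subset L^+G$ is the preimage of $B$ under $t\mapsto0$. We fix a parahoric subgroup $\calP\supset\calB$. The \'etale quotient $\Fl=LG/\calP$ is an ind-projective ind-scheme, with base point $e$.

Let $\calN\subset LG(k)$ be generated by $N_G(T)(k)$ and the elements $t^\lambda$ for $\lambda\in X_*(T)$. Then $W=\calN/T(k)$. We write $\ell$ for its length function and $W_\calP$ for the finite subgroup attached to $\calP$. For $w\in W$ we denote a lift to $\calN$ by $\dot w$. The point $we:=\dot we$ does not depend on the lift.

For an affine root $a=\alpha+n$, let $U_a\cong\bbA^1$ be the group of elements $u_a(c)=u_\alpha(ct^n)$, and let $U_a^*\cong\Gm$ be the complement of the identity. The group $\calB$ contains one of $U_a$ and $U_{-a}$, and conjugation by $\calN$ permutes the pairs $\{U_a,U_{-a}\}$. With the usual normalization of the $u_\alpha$, there is a homomorphism $\varphi_a\colon\SL_2\to LG$ which sends diagonal matrices into $T$ and satisfies
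\[
u_a(c)=\varphi_a\smat1c01,\qquad u_{-a}(c)=\varphi_a\smat10c1.
\]

From now on, $s$ denotes a simple affine reflection. In any statement involving $s$, the letter $a$ denotes its simple affine root, so that $U_a\subset\calB$, and we take $\dot s=\varphi_a\smat0{-1}10$. Multiplying $2\times2$ matrices gives $\dot s^{-1}u_a(c)\dot s=u_{-a}(-c)$ and, for invertible $c$,
\begin{equation}\label{eq:sl2}
u_{-a}(c)=u_a(c^{-1})\,\dot s\,b(c),\qquad\text{where } b(c)=\varphi_a\smat c10{c^{-1}}\in\calB.
\end{equation}

Let $C(w)=\calB we$ and $Y(w)=\calP we$ be the orbits of $we$, that is, the images of the orbit maps as \'etale sheaves. Thus $C(w)(K)=\calB(K)we$ for any separably closed field $K$ over $k$. Let $X(w)$ be the reduced closure of $Y(w)$. We use two groups of standard facts.

\begin{enumerate}[(A)]
\item \emph{BN-pair relations} (\cite[\S2]{IM65}, \cite[\S6.5]{BT72}). On points with values in any field over $k$, we have $LG=\bigsqcup_{x\in W/W_\calP}\calB\dot x\calP$, the elements of length zero normalize $\calB$, and
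\[
\calB\dot s\calB=U_a\dot s\calB,\qquad
\calB\dot s\calB\dot x\calB=\calB\dot s\dot x\calB\quad\text{if }\ell(sx)>\ell(x).
\]
In particular, the \emph{Schubert cells} $C(x)$ cover $\Fl$, and any two are equal or disjoint.
\item \emph{Orbits} (\cite[\S8]{PR08}, \cite[\S4.3]{RS20}). The orbits $C(x)$ and $Y(w)$ are locally closed subschemes of $\Fl$ which are connected, smooth and of finite type over $k$. The sets $Y(w)$ and $X(w)$ are finite unions of Schubert cells, and the boundary of a Schubert cell is a union of Schubert cells of smaller dimension.
\end{enumerate}
Listing the Schubert cells by increasing dimension, we see that they pave $Y(w)$ and $X(w)$.

Pavings pull back along morphisms. They can also be refined: if each piece of a paving of $X$ is itself paved, then the smaller pieces pave $X$. We use both remarks freely.

\section{Review of convolution morphisms}\label{sec:conv}

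Let $Z$ be one of the $\calP$-stable schemes $Y(w)$ or $X(w)$. For $z,z'\in\Fl(R)$, write $z\rel{Z}z'$ if, \'etale locally on $\Spec R$, there is $h\in LG$ with $z=he$ and $h^{-1}z'\in Z$. This relation is invariant under the diagonal action of $LG(R)$.

Given such schemes $Z_1,\dots,Z_r$, the twisted product $Z_1\tw\cdots\tw Z_r$ is the finite type subscheme of $\Fl^r$ which parametrizes chains
\[
e\rel{Z_1}z_1\rel{Z_2}\cdots\rel{Z_r}z_r.
\]
The convolution morphism sends a chain to $z_r$, and is $\calP$-equivariant. It is $p_{w_\bullet}$ if $Z_i=Y(w_i)$ for all $i$, and $m_{w_\bullet}$ if $Z_i=X(w_i)$ for all $i$. Both factor through the image $X(w_*)$ of $m_{w_\bullet}$. This does not affect the fibers, so we take $\Fl$ as the target. For $v\in W$, let
\[
F(Z_1,\dots,Z_r;v)
\]
be the scheme-theoretic fiber over $ve$.

\section{Two descriptions of a Schubert cell}\label{sec:cell}

Part (a) of the next lemma is the familiar description of a Schubert cell in terms of $U_a$. Part (b) rewrites it in terms of $U_{-a}$.

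\begin{lem}\label{lem:cell}
Suppose that $\ell(sx)>\ell(x)$ and $C(sx)\neq C(x)$. Then $\dot sC(x)$ is closed in $C(sx)$, and the action of $LG$ on $\Fl$ gives isomorphisms
\begin{enumerate}[label={\rm(\alph*)}]
\item $U_a\times\dot sC(x)\iso C(sx)$;
\item $U_{-a}^*\times C(x)\iso C(sx)-\dot sC(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\psi\colon\bbA^1\times C(x)\to\Fl$ by $\psi(c,z)=u_a(c)\dot sz$. By \eqref{eq:sl2},
\begin{equation}\label{eq:fold}
u_{-a}(c)z=\psi\bigl(c^{-1},b(c)z\bigr)\qquad\text{for }(c,z)\in\Gm\times C(x).
\end{equation}
The map $(c,z)\mapsto(c^{-1},b(c)z)$ is an automorphism of $\Gm\times C(x)$. So all the assertions follow once $\psi$ is shown to be an isomorphism onto $C(sx)$.

For any field $K$ over $k$, fact (A) gives
\begin{equation}\label{eq:points}
U_a(K)\,\dot s\,\calB(K)\,xe=\calB(K)\,sxe.
\end{equation}
Hence $\psi$, whose source is reduced, factors through $C(sx)$, and it is surjective on $K$-points when $K$ is separably closed. It is injective on these points as well. Indeed, $\psi(c,z)=\psi(c',z')$ means that $z'=u_{-a}(c'-c)z$. If $c\neq c'$, then \eqref{eq:fold} puts $z'$ in $C(sx)$, which is disjoint from $C(x)$. So $c=c'$ and $z=z'$.

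It follows that $\psi\colon\bbA^1\times C(x)\to C(sx)$ is bijective. By (B), both schemes are integral and normal. Let $E'\supset E$ be their function fields. Bijectivity on $E^{\mathrm{sep}}$-points shows that $E'$ has exactly one $E$-embedding into $E^{\mathrm{sep}}$, so $E'=E$. By Zariski's main theorem \cite[Corollaire~4.4.9]{EGA}, a separated birational quasi-finite morphism of integral noetherian schemes with normal target is an open immersion. Thus the bijection $\psi$ is an isomorphism.
\end{proof}

\section{Pavings adapted to a subgroup}\label{sec:key}

\begin{dfn}
A subgroup functor $J\subset LG$ is \emph{large} if it contains $U_a$ or $U_{-a}$ for every affine root $a$. A \emph{$J$-cell} is a locally closed subscheme $S\subset\Fl$, isomorphic to some $\bbA^i\times\Gm^j$, for which there are a morphism $g\colon S\to J$ and an element $y\in W$ such that
\[
z=g(z)\,ye\qquad\text{for all $k$-algebras $R$ and all } z\in S(R).
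\]
\end{dfn}

The group $\calB$ is large, and so is any $\calN$-conjugate of a large subgroup.

\begin{prop}\label{prop:key}
If $J$ is large, then every Schubert cell is paved by $J$-cells. Hence so are $Y(w)$ and $X(w)$ for every $w\in W$.
\end{prop}

\begin{proof}
We use induction on length, for all $J$ at once. If $\ell(x)=0$, then $C(x)$ is the point $xe$, which is a $J$-cell.

Now suppose that $\ell(sx)>\ell(x)$ and that the result holds for $C(x)$. We prove it for $C(sx)$, which we may assume differs from $C(x)$. By induction, $C(x)$ has a paving by $J$-cells, and another by $\dot s^{-1}J\dot s$-cells. Translating the second by $\dot s$ paves $\dot sC(x)$ by $J$-cells, with $(g,y)$ replaced by $(\dot sg\dot s^{-1},sy)$.

\begin{enumerate}[label={\rm Case \Roman*:},wide,labelindent=0pt]
\item $U_a\subset J$. By Lemma~\ref{lem:cell}(a), $C(sx)$ is paved by the schemes $U_aS\cong\bbA^1\times S$, where $S$ runs through the $J$-cells paving $\dot sC(x)$.
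\item $U_{-a}\subset J$. The closed subscheme $\dot sC(x)$ is already paved. By Lemma~\ref{lem:cell}(b), its complement is paved by the schemes $U_{-a}^*S\cong\Gm\times S$, where $S$ runs through the $J$-cells paving $C(x)$.
\end{enumerate}
In both cases the new pieces are $J$-cells: keep the element $y$ attached to $S$, and use the morphism $uz\mapsto u\,g(z)$.
\end{proof}

\section{Proof of Theorem~\ref{thmA} and Corollary~\ref{corB}}\label{sec:proof}

Let each $Z_i$ be either $Y(w_i)$ or $X(w_i)$. We show by induction on $r$ that $F=F(Z_1,\dots,Z_r;v)$ has a cellular paving for every $v\in W$. If $r=1$, then $F$ is $\Spec k$ or empty, according as $C(v)$ is contained in $Z_1$ or disjoint from it.

Let $r>1$, and let $\pi\colon F\to Z_1$ send a chain to $z_1$. The group $J=\dot v\calB\dot v^{-1}$ is large and fixes $ve$. By Proposition~\ref{prop:key}, $Z_1$ is paved by $J$-cells $S$, and it is enough to pave each $\pi^{-1}(S)$. Let $g$ and $y$ be attached to $S$. For $z\in S(R)$, the element $h_z=g(z)\dot y$ of $LG(R)$ satisfies
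\[
h_z\cdot e=z,\qquad h_z\cdot y^{-1}ve=ve.
\]
So translation by $h_z$ identifies the chains of type $(Z_2,\dots,Z_r)$ from $e$ to $y^{-1}ve$ with those from $z$ to $ve$. This is functorial in $R$, and therefore gives an isomorphism of schemes
\begin{equation}\label{eq:triv}
\begin{aligned}
S\times F(Z_2,\dots,Z_r;y^{-1}v)&\iso\pi^{-1}(S),\\
(z;z_2,\dots,z_r)&\longmapsto(z,h_zz_2,\dots,h_zz_r).
\end{aligned}
\end{equation}
By induction the second factor has a cellular paving. Multiplying its pieces by $S$ gives a cellular paving of $\pi^{-1}(S)$, which completes the induction.

Finally, let $z\in\Fl(K)$ be an arbitrary point, where $K$ is a field over $k$. It lies in some $C(v)(K)$. By Lemma~\ref{lem:cell}(a), \eqref{eq:points} and induction on $\ell(v)$, this set equals $\calB(K)ve$. By equivariance, the fiber over $z$ is isomorphic to $F(Z_1,\dots,Z_r;v)\otimes_kK$, so it has a cellular paving over $K$. \qed

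\begin{rmk}
Take $\calP=\calB$, $Z_1=Z_2=Y(s)$ and $v=s$. Then $U_{-a}\subset J$, so the $J$-cells of $Z_1$ are $\{se\}$, with $y=s$, and $U_{-a}^*e$, with $y=1$. Since $F(Y(s);1)$ is empty and $F(Y(s);s)$ is a point, the fiber is $\Gm$. This is the example by which \cite{Hai25} shows that the factors $\Gm$ cannot be avoided in Theorem~\ref{thmA}.
\end{rmk}

\section{Proof of Theorem~\ref{thmC}}\label{sec:dem}

By \eqref{eq:triv}, each piece produced in Section~\ref{sec:proof} is a product of $J$-cells in the $Z_i$, for various large $J$. So it suffices to pave $X(s)$ by $J$-cells which are affine spaces, when $\calP=\calB$. The projective line $X(s)=\varphi_a(\SL_2)e$ is stable under $\dot s$. It therefore has the two pavings
\[
X(s)=\{e\}\sqcup U_a\,se=\{se\}\sqcup U_{-a}\,e,
\]
the second being the translate of the first by $\dot s$. Use the first if $U_a\subset J$, and the second otherwise. \qed

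\section{Paving results over \texorpdfstring{$\bbZ$}{Z}}\label{sec:Z}

We now prove Theorem~\ref{thmD}. Let $T\subset B\subset G$ be split over $k=\bbZ$.

\subsection{Fibers of convolution morphisms}

We take the objects in the statement, and their basic properties, from \cite[\S4]{RS20}. The standard parahoric group schemes extend to $\bbZ[\![t]\!]$. The quotient $\Fl=LG/\calP$ is an ind-projective ind-scheme over $\bbZ$, and its base change to a field is the flag variety of Section~\ref{sec:not}. The orbits $C(x)$ and $Y(w)$, defined as \'etale sheaf images, are locally closed subschemes which are smooth and of finite type over $\bbZ$, with geometrically connected fibers. Their closure relations are given by the Bruhat order, as they are over a field. In other words, (B) holds for $k=\bbZ$.

Fact (A) concerns only points with values in fields, so it holds too. The group $\calN$, the homomorphisms $\varphi_a$ and the identity \eqref{eq:sl2} are defined over $\bbZ$. Apart from (A) and (B), the only property of $k$ used in Sections~\ref{sec:cell}--\ref{sec:dem} is that a connected smooth $k$-scheme of finite type is noetherian, integral and normal. This is true for $\bbZ$. Those sections therefore apply word for word, which proves the first assertion of Theorem~\ref{thmD}. In particular, the fibers over the sections $ve$ are paved by schemes $\bbA^i_\bbZ\times\mathbb G_{m,\bbZ}^j$.

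\subsection{Mirkovi\'c--Vilonen intersections}

Let $\calP=L^+G$. The points $ye$ with $y\in W$ are then the points $x_\nu=t^\nu e$ with $\nu\in X_*(T)$. Put $J=L^+M\,LN$. This group is large. Indeed, let $a=\alpha+n$. If $\alpha$ is a root of $M$, then one of $U_{\pm a}$ lies in $L^+M$, and otherwise one of them lies in $LN$.

By Proposition~\ref{prop:key}, $L^+G\,x_\mu$ is paved by $J$-cells, and each of them lies in an orbit $Jx_\nu$. It is enough to show that each of these $J$-cells is contained in $Jx_\lambda$ or disjoint from it, since those of the first kind then pave the intersection. On each geometric fiber over $\Spec\bbZ$ this is clear. It remains to see that the alternative does not depend on the fiber.

We claim that for every field $K$, we have $x_\nu\in J(K)x_\lambda$ if and only if $\nu$ and $\lambda$ are conjugate under the Weyl group of $M$. The ``if'' part is clear. Conversely, suppose that $x_\nu=mu\,x_\lambda$ with $m\in M(K[\![t]\!])$ and $u\in N(K(\!(t)\!))$. Then
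\[
t^{-\nu}mu\,t^\lambda\in P(K(\!(t)\!))\cap G(K[\![t]\!])=P(K[\![t]\!]).
\]
Projecting to $M$ gives $t^{-\nu}m\,t^\lambda\in M(K[\![t]\!])$, and the claim follows from the Cartan decomposition for $M$. \qed

\end{document}
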